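# Complete Unbalanced Homodyne Correlation Measurements with Two Uncalibrated Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two linear photodetectors of unknown and unequal efficiency, gain statistics, and dark noise are shown to suffice for unbalanced homodyne correlation measurements of every order. The normal-ordered moments of the displaced photon number follow exactly at finite reference strength, even for correlated dark noise. For independent dark noise, a sequence of determinants of the raw currents is non-negative for all classical light. Every nonclassical state of any finite number of modes makes one of them negative at some displacement. Such a complete test is impossible with one uncalibrated detector. It is also impossible with ordinary moments, whatever the number of detectors.

---

***Introduction.—*** Homodyne detection reveals the phase-space structure of light through interference with a reference field. Its balanced form is the standard tool of quantum-state tomography [1]. Its unbalanced form yields quasiprobabilities from the photon statistics of a displaced signal [2]. Both depend on knowledge of the detectors, namely a shot-noise calibration or photon-number resolution.

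Correlating different detectors relaxes these demands [3]. Kühn and Vogel [4] showed that, with a displaced dephased laser (DDL) as the reference, the product of $2m$ alternating currents gives the $m$th normal-ordered moment of the displaced photon number. Their relation holds for balanced channels, independent dark noise, and an asymptotically strong reference. Their nonclassicality test of order $k$ takes $4k$ detectors, and the full state takes infinitely many. Two channels are known to separate a signal from independent additive noise [5]. The dual-path method uses this to obtain all field moments behind microwave amplifiers of known gain [6]. A linear photodetector with a narrow gain distribution can also be calibrated by attenuating the signal [7].

Nonclassicality tests fall into two groups. General criteria based on characteristic functions [8], filtered quasiprobabilities [9], or phase-space matrices [10,11] can be necessary and sufficient, but then presuppose characterized measurements. Other criteria need little knowledge of the detectors. They exist for identical detectors of arbitrary response [12,13] and for unequal on-off detectors [14], and recent work has enlarged the family of click-based tests [15,16]. To our knowledge, no test with uncalibrated detectors has been proved to reveal every nonclassical state.

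In the present Letter we prove that two uncalibrated detectors provide such a test, for any number of modes and without assumptions on the moments of the state. The same two detectors yield all the moments of Ref. [4], without the strong-reference limit, the balancing, or the independence of the dark noise.

***Measurement technique.—*** The signal is displaced by a reference field, divided at a beam splitter, and recorded by two detectors with currents $c_1$ and $c_2$. For $d$ modes and $\alpha\in\mathbb C^d$, let $\hat n(\alpha)=\sum_j(\hat a_j^\dagger-\alpha_j^*)(\hat a_j-\alpha_j)$ have the distribution $p_n(\alpha)$. Its generating function is

$$
G_\alpha(x)=\langle:e^{-x\hat n(\alpha)}:\rangle=\sum_{n=0}^\infty p_n(\alpha)(1-x)^n. \tag{1}
$$

We use the standard model of linear detection, with parameters that are unknown but constant in time.

- Each photon, whatever its mode, is independently registered by detector $u$ with probability $\eta_u>0$, or is lost. The $\eta_u$ include all beam splitters, and $\eta_1+\eta_2\le1$.
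- Each registered photon adds to $c_u$ an independent random amount $g_u>0$, with an arbitrary distribution.
- Dark signals $\nu_u$, independent of the light and the gains, are added. Their transform $B(t_1,t_2)=\overline{e^{-t_1\nu_1-t_2\nu_2}}$ is finite for $0\le t_u<t_0$. For Gaussian noise, or noise bounded from below, $t_0=\infty$.

With $x_u(t)=\eta_u(1-\overline{e^{-tg_u}})$, each photon contributes a factor $1-x_1-x_2$ to the Laplace transform of the currents. Hence

$$
L_\alpha(t_1,t_2)=\overline{e^{-t_1c_1-t_2c_2}}=B(t_1,t_2)\,G_\alpha\big(x_1(t_1)+x_2(t_2)\big). \tag{2}
$$

Consider first one mode and the DDL of Ref. [4], which displaces the signal by $\alpha+\sqrt y\,e^{i\phi}$ with a uniformly distributed phase $\phi$. We seek $\mu_m=\langle:[\hat n(\alpha)]^m:\rangle$, assuming that the photon number, the gains, and the dark signals have finite moments of order $2m$. The mean current $\overline{c_u}$ is linear in $y$, with a measurable slope $\zeta_u$. Let $\kappa_m(y)$ be the joint cumulant of order $m$ in $c_1$ and order $m$ in $c_2$. For any distinct DDL intensities $y_0,\dots,y_m\geq0$, form

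$$
q_m=\frac1{(\zeta_1\zeta_2)^m}\sum_{j=0}^m\frac{\kappa_m(y_j)}{\prod_{l\ne j}(y_j-y_l)} . \tag{3}
$$

Section I of the Supplemental Material shows that, order by order in $z$,

$$
\sum_{m\ge0}\frac{\mu_m}{(m!)^2}z^m=\exp\Big[\sum_{m\ge1}\frac{q_m}{(2m)!}z^m\Big]. \tag{4}
$$

For example, $\mu_1=q_1/2$ and $\mu_2=q_2/6+q_1^2/2$. The relation is exact for a reference of any strength and for arbitrarily correlated $\nu_1$ and $\nu_2$. If the scale of $y$ is unknown, $\overline{c_1}$ may be used in its place, and the ratios $\mu_m/\mu_1^m$ remain exact.

Fewer detectors can also mean less noise. For a strong reference a single intensity suffices, as in Ref. [4]. For the signal $|\alpha\rangle$ and shot-noise-limited detection, the variance is then $(m!/m^m)^2$ times that of the $2m$-detector scheme (Sec. VIII). This is a gain of 4 for $m=2$ and of about 114 for $m=4$.

The state itself is obtained without any moment assumption. Use a coherent reference with known $\alpha$, and fix $0<t<t_0$. Let $\varphi_{12}$, $\varphi_1$, and $\varphi_2$ be the Fourier transforms in $\alpha$ of $L_\alpha(t,t)$, $L_\alpha(t,0)$, and $L_\alpha(0,t)$, each normalized to one at the origin. According to Sec. II, the characteristic function of the Glauber-Sudarshan $P$ function [17] is

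$$
\Phi(\beta)=\varphi_{12}(\beta)\,e^{|\beta|^2/x},\qquad
\frac{|\beta_0|^2}{x}=\sqrt{\ln\frac{\varphi_{12}(\beta_0)}{\varphi_1(\beta_0)}\,\ln\frac{\varphi_{12}(\beta_0)}{\varphi_2(\beta_0)}}\,, \tag{5}
$$

where $\beta_0\neq0$ is any point with $\varphi_{12}(\beta_0)\ne0$.

***Certification of nonclassicality.—*** A state is classical if it is a mixture of coherent states. To exclude this, one setting of the reference will suffice, and its value need not be known. From now on the dark signals are independent, $B=B_1(t_1)B_2(t_2)$. Otherwise one first divides Eq. (2) by $B$, recorded with the light blocked.

From the raw currents we form the damped correlation determinants

$$
\Delta_k(\alpha,t)=\det\Big[\,\overline{c_1^{\,i}\,c_2^{\,j}\,e^{-t(c_1+c_2)}}\,\Big]_{i,j=0}^k , \tag{6}
$$

where $t\in(0,t_0)$ is chosen in the data analysis. Each entry depends on the detectors in a complicated way. In the determinant they enter only through a positive prefactor and one number, $x=x_1(t)+x_2(t)\in(0,1)$. Section III gives

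$$
\Delta_k(\alpha,t)=(B_1B_2)^{k+1}(x_1'x_2')^{k(k+1)/2}\,\det\big[H_{ij}(\alpha,x)\big]_{i,j=0}^k, \tag{7}
$$

$$
H_{ij}(\alpha,x)=\langle:[\hat n(\alpha)]^{i+j}e^{-x\hat n(\alpha)}:\rangle . \tag{8}
$$

If the moments exist, Eq. (7) extends to $t=x=0$. There $H$ is the Agarwal-Tara matrix [18] in the displaced form of Ref. [4], so two detectors give the signs of all its leading minors. The lowest case, $\Delta_1(\alpha,0)$, is the usual covariance of the currents.

For classical light $H$ is a Gram matrix, so $\Delta_k\ge0$. This remains true when $\alpha$ is random. Classical amplitude or phase noise of the reference therefore cannot fake a violation. Our central result is the converse, proved in Sec. IV.

> *For every nonclassical state of finitely many modes there is a displacement $\alpha$ with the following property. For every pair of linear detectors with independent dark signals, and for all but countably many $t\in(0,t_0)$, there is a finite order $k$ such that*
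> $$\Delta_k(\alpha,t)<0. \tag{9}$$

The violation persists in a neighborhood of $\alpha$. It occurs for arbitrarily low efficiencies and arbitrarily strong noise, although these affect the amount of data needed. Section VIII gives a finite-sample significance bound that requires no calibration.

The result does not follow from the known conditions on photon statistics. Classicality of a photon-number distribution is a Stieltjes moment problem with two Hankel conditions [19]. The first gives a positive intensity distribution on the real line, and the second confines it to non-negative intensities. Poissonian dark counts shift the intensity by an unknown amount, and Eq. (7) tests only the first condition. We show that the first condition, imposed at all displacements, already forces $P\ge0$.

This fact also makes two other measurements complete (Sec. V).

(a) Take two identical detectors of arbitrary, possibly nonlinear, response to the photon number, behind a balanced splitter. Assume that different photon-number distributions give different output distributions. Then the state is classical if and only if $\overline{f(c_1)f(c_2)}\ge0$ for all $\alpha$ and all bounded real $f$. The detector-independent test of Ref. [12], combined with displacement, is thus complete with two such detectors.

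(b) Take two unequal on-off detectors with independent dark counts. Place each behind an uncalibrated attenuator whose transmission rises continuously and strictly from zero with its setting. Then the state is classical if and only if, for all $\alpha$, every square matrix of joint no-click probabilities, with rows and columns ordered by setting, has a non-negative determinant. The covariance criterion of Ref. [14] is a $2\times2$ case.

The number of detection channels cannot be reduced further. Section VI exhibits a linear detector whose output, for any single-mode state and all displacements, equals the output of another linear detector exposed to a classical state.

***Results for some nonclassical states.—*** For a single-photon-added thermal state with thermal photon number $\bar n$, Sec. VII gives, up to a positive factor,

$$
\Delta_k(0,t)\propto \mathcal L_{k+1}\!\left(\frac{1+x\bar n}{1+\bar n}\right), \tag{10}
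$$

where $\mathcal L_j$ is the Laguerre polynomial. In Ref. [4] the case $\bar n=0.8$ required $k=2$, that is, eight detectors. Accordingly, $\mathcal L_2(5/9)=7/162$ is positive and $\mathcal L_3(5/9)=-508/2187$ is negative, but two detectors now suffice. With damping, $k=1$ already succeeds for $x>0.069$.

Since $\mathcal L_3<0$ on $[0.42,1]$, the order $k=2$ certifies these states for every $\bar n$ whenever $x\ge0.42$ can be reached. At the same point $\alpha=0$, the undamped test needs $k\ge\bar n$, which means at least $4\bar n$ detectors in the original scheme.

The second example shows that the damping is essential. In Sec. VII we construct a nonclassical state whose normal-ordered moments are all finite and all equal to those of a classical state. No criterion built from these moments can detect it. The statement in Ref. [4] that the infinite displaced moment matrix contains all information on nonclassicality therefore needs an additional restriction on the state. The test (9) needs none, and it detects this state.

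***Conclusions.—*** Two uncalibrated linear detectors determine the displaced photon-number moments of every order and the quantum state itself. The signs of their damped correlation determinants form a necessary and sufficient test of nonclassicality for any finite number of modes. Two is the smallest number of channels for which this holds. The required order and sample size depend on the state, and we give no uniform bound on them.

---

# Supplemental Material

Section I derives the moment formula, and Sec. II the state reconstruction. Section III proves the determinant identity. Completeness is proved in Sec. IV and extended to other detectors in Sec. V. Section VI treats a single detector, Sec. VII the examples, and Sec. VIII the statistical errors.

## I. EXACT MOMENTS

Let $E$ denote the normal-ordered expectation value, averaged over $\phi$. Under normal ordering $\hat a$ and $\hat a^\dagger$ commute. Thus $E$ is a normalized linear functional on polynomials in commuting variables, and its cumulants are multilinear. Cumulants of order two or more do not change when a constant is added. Neither property requires positivity.

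With the DDL, the displaced intensity is

$$
I=y+\sqrt y\,X+\hat n(\alpha),\qquad X=-(\hat a-\alpha)e^{-i\phi}-(\hat a^\dagger-\alpha^*)e^{i\phi}. \tag{S1}
$$

Let $k_j(y)$ be its cumulants. Then $k_1=y+\mu_1$. For $j\ge2$, multilinearity makes $k_j$ a polynomial in $\sqrt y$ of degree at most $j$. It is even, because $\phi\to\phi+\pi$ reverses $X$. Hence $k_j$ is a polynomial in $y$ of degree at most $\lfloor j/2\rfloor$. The coefficient of $y^m$ in $k_{2m}$ is the $2m$th cumulant of $X$.

Averaging Eq. (2) over $\phi$ and expanding to total order $2m$ gives

$$
\ln L=\ln B+\sum_{j=1}^{2m}\frac{(-1)^j}{j!}k_j(y)\,[x_1(t_1)+x_2(t_2)]^j+\dots, \tag{S2}
$$

where $x_u(t)=\zeta_ut+O(t^2)$ and $\zeta_u=\eta_u\overline{g_u}$. At first order, $\overline{c_u}=\overline{\nu_u}+\zeta_u(y+\mu_1)$, which identifies $\zeta_u$ with the measured slope. Applying $\partial_{t_1}^m\partial_{t_2}^m$ at the origin gives

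$$
\kappa_m(y)=(\zeta_1\zeta_2)^mk_{2m}(y)+\sum_{j=2}^{2m-1}b_jk_j(y)+b_0 . \tag{S3}
$$

The constants $b_j$ depend on the detectors but not on $y$. All dark noise, correlated or not, is contained in $b_0$.

Only the first term can reach degree $m$ in $y$. The divided difference in Eq. (3) extracts the coefficient of $y^m$, so $q_m$ is the $2m$th cumulant of $X$. The odd moments of $X$ vanish, and $E[X^{2m}]=\binom{2m}{m}\mu_m$, as in Ref. [4]. The relation between the moments and cumulants of $X$ is then Eq. (4).

Replacing $y$ by $\lambda y+\text{const}$ multiplies the divided difference by $\lambda^{-m}$ and each slope by $\lambda^{-1}$. Both $q_m$ and $\mu_m$ are multiplied by $\lambda^m$, so $\mu_m/\mu_1^m$ is unchanged.

## II. PHASE-SPACE REPRESENTATION

We use the standard relations between operator orderings [20]. For one mode and $0<x<1$, integration in the Fock basis gives

$$
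\int\frac{d^2\gamma}{\pi}\,e^{-x|\gamma|^2/(1-x)}|\gamma\rangle\langle\gamma|=(1-x)^{\hat n+1}.
$$

Taking the product over the modes and displacing it, we obtain

$$
G_\alpha(x)=(1-x)^{-d}\int d^{2d}\gamma\;Q(\gamma)\exp\Big[-\frac{x|\gamma-\alpha|^2}{1-x}\Big]. \tag{S4}
$$

The Husimi function $Q$ is a probability density with characteristic function $\Phi(\beta)e^{-|\beta|^2}$. Here $\Phi(\beta)=e^{|\beta|^2/2}\langle\hat D(\beta)\rangle$, and $\hat D$ is the displacement operator. By Eq. (S4), $(x/\pi)^dG_\alpha(x)$ is a probability density in $\alpha$ with characteristic function $\Phi(\beta)e^{-|\beta|^2/x}$. The latter is integrable, so

$$
G_\alpha(x)=\frac1{(\pi x)^{d}}\int d^{2d}\beta\;\Phi(\beta)\,e^{-|\beta|^2/x}\,e^{\alpha\cdot\beta^*-\alpha^*\cdot\beta}. \tag{S5}
$$

The factor $B$ in Eq. (2) is independent of $\alpha$ and cancels on normalization. Thus $\varphi_u=\Phi e^{-|\beta|^2/x_u}$ and $\varphi_{12}=\Phi e^{-|\beta|^2/x}$, with $x=x_1+x_2$. Equation (5) follows from

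$$
\Big(\frac1{x_1}-\frac1x\Big)\Big(\frac1{x_2}-\frac1x\Big)=\frac1{x^2}.
$$

A suitable $\beta_0$ exists because $\varphi_{12}$ is continuous and equals one at the origin.

## III. DETERMINANT IDENTITY

For $0<t_u<t_0$, all functions in Eq. (2) are analytic. The entry $C_{ij}$ in Eq. (6) equals $(-\partial_{t_1})^i(-\partial_{t_2})^jL_\alpha$ at $t_1=t_2=t$. For any smooth $F$, induction on $i$ gives

$$
(-\partial_t)^i\big[B_u(t)F(x_u(t))\big]=\sum_{l=0}^iA^{(u)}_{il}\,(-1)^lF^{(l)}(x_u(t)),\qquad A^{(u)}_{ii}=B_u\,(x_u')^i, \tag{S6}
$$

with coefficients independent of $F$. Since $H_{ij}=(-1)^{i+j}G_\alpha^{(i+j)}(x)$, using Eq. (S6) in both variables yields

$$
C=A^{(1)}\,H\,A^{(2)T}. \tag{S7}
$$

The matrices $A^{(u)}$ are lower triangular, so this holds for each leading block. Taking determinants gives Eq. (7). The prefactor is positive because $x_u'=\eta_u\overline{g_ue^{-tg_u}}>0$.

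For a classical state, any real vector $v$, and $I=|\gamma-\alpha|^2$, we have

$$
v^THv=\int dP(\gamma)\Big(\sum_iv_iI^i\Big)^2e^{-xI}\ge0 .
$$

Averaging over a random $\alpha$ preserves both this inequality and Eq. (S7).

## IV. COMPLETENESS

We first prove the following statement, with no assumption on the state.

> (★) *If for every $\alpha$ there is an $x\in(0,1)$ at which the infinite matrix $H(\alpha,x)$ is positive semidefinite, then the state is classical.*

Two classical theorems are used [21].

*Hamburger's theorem.* A real sequence with a positive semidefinite Hankel matrix is the moment sequence of a positive measure on $\mathbb R$.

*Landau's theorem.* A finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singularity of that transform. For a measure on $\mathbb R$, the usual one-sided theorem is applied to each half-line. Consequently, if the transform agrees on some open interval with a function analytic on a larger real interval, it converges and agrees with that function on the larger interval.

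**Step 1: a positive measure on the real line.** By Eq. (1), $G_\alpha$ is analytic in the disk $|1-z|<1$. It is continuous and bounded by one on the closed disk.

Let $H(\alpha,x_0)$ be positive semidefinite. Then $h_l=(-1)^lG_\alpha^{(l)}(x_0)$ are the moments of a positive measure $\tau$ on $\mathbb R$. Cauchy's estimate gives $|h_l|\le l!/x_0^l$, so $\int\cosh(\xi I)\,d\tau(I)$ is finite for $|\xi|<x_0$. We may therefore sum the Taylor series under the integral, which gives $G_\alpha(x_0+\xi)=\int e^{-\xi I}d\tau(I)$. With $d\sigma_\alpha=e^{x_0I}d\tau$, this reads

$$
G_\alpha(z)=\int_{-\infty}^\infty e^{-zI}\,d\sigma_\alpha(I),\qquad\sigma_\alpha\ge0, \tag{S8}
$$

near $x_0$. By Landau's theorem the integral converges for $0<\operatorname{Re}z<2$. By the identity theorem, Eq. (S8) holds in the whole disk. At this stage $\sigma_\alpha$ may still have weight at negative $I$.

**Step 2: the characteristic function is bounded.** Equation (S8) implies $|G_\alpha(z)|\le G_\alpha(\operatorname{Re}z)$. Letting $z$ approach the boundary point $1-e^{i\theta}$, with $0<\theta<\pi/2$, we find

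$$
\big|\langle e^{i\theta\hat n(\alpha)}\rangle\big|\le G_\alpha(x_\theta),\qquad x_\theta=1-\cos\theta . \tag{S9}
$$

This holds for every $\alpha$. Fix $\beta$ and choose $\alpha=\alpha_\theta=\beta/(1-e^{i\theta})$. With $\hat n=\hat n(0)$,

$$
e^{i\theta\hat n(\alpha)}=\hat D(\alpha)e^{i\theta\hat n}\hat D(-\alpha)=\hat D(\alpha)\hat D(-e^{i\theta}\alpha)e^{i\theta\hat n}.
$$

Up to a phase factor this is $\hat D(\beta)e^{i\theta\hat n}$. As $\theta\to0$, the unitary $e^{i\theta\hat n}$ tends strongly to the identity. The left side of Eq. (S9) therefore tends to $|\langle\hat D(\beta)\rangle|$.

On the right side we use Eq. (S4). Since $|\alpha_\theta|^2=|\beta|^2/(2x_\theta)$, we have $x_\theta|\gamma-\alpha_\theta|^2\to|\beta|^2/2$ for each $\gamma$. The integrand is dominated by $Q$, so $G_{\alpha_\theta}(x_\theta)\to e^{-|\beta|^2/2}$. Hence

$$
|\Phi(\beta)|\le1\quad\text{for all }\beta. \tag{S10}
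$$

**Step 3: continuation to all orderings.** Condition (S10) is the lowest member of the hierarchy in Ref. [8] and does not imply classicality by itself. However, it makes the right side of Eq. (S5) analytic in the half-plane $\operatorname{Re}x>0$, where $\operatorname{Re}(1/x)>0$. So each $G_\alpha$ continues analytically along the whole positive axis. A second use of Landau's theorem gives

$$
\frac1{(\pi x)^{d}}\int d^{2d}\beta\;\Phi(\beta)e^{-|\beta|^2/x}e^{\alpha\cdot\beta^*-\alpha^*\cdot\beta}=\int e^{-xI}d\sigma_\alpha(I)\ge0 \tag{S11}
$$

for all $x>0$ and all $\alpha$.

The function $\Phi(\beta)e^{-|\beta|^2/x}$ is continuous, integrable, and equal to one at the origin, and its Fourier transform is non-negative. It is therefore the characteristic function of a probability density. As $x\to\infty$ it converges pointwise to the continuous function $\Phi$. By Lévy's continuity theorem, $\Phi$ is the characteristic function of a probability measure $P$. Since $\Phi$ determines the state, $\hat\rho=\int dP(\gamma)|\gamma\rangle\langle\gamma|$. This proves (★).

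**Step 4: a negative leading minor.** Let the state be nonclassical. By (★), there is an $\alpha$ such that $H(\alpha,x)$ fails to be positive semidefinite for every $x\in(0,1)$. Equation (7) gives only the leading minors $D_k(x)=\det[H_{ij}]_{i,j=0}^k$, so vanishing minors must be dealt with.

Each $D_k$ is the Wronskian of $G_\alpha,\dots,G_\alpha^{(k)}$ and is analytic. Let $\mathcal Z$ be the union of the zero sets of those $D_k$ that do not vanish identically. This set is countable. Take $x\in(0,1)\setminus\mathcal Z$ and suppose that $D_k(x)\ge0$ for all $k$.

If no $D_k$ vanishes identically, all leading minors are positive at $x$. Then $H$ is positive definite by Sylvester's criterion, a contradiction.

Otherwise let $r$ be the first index with $D_r\equiv0$. We have $r\ge1$, because $D_0=G_\alpha>0$. Analytic functions with an identically vanishing Wronskian are linearly dependent. Since $D_{r-1}\not\equiv0$, the function $G_\alpha^{(r)}$ is a linear combination of $G_\alpha,\dots,G_\alpha^{(r-1)}$ with constant coefficients. Differentiating this relation shows that $H$ has rank at most $r$. Its leading $r\times r$ block is positive definite, so the Schur complement of that block vanishes. Then $H$ is positive semidefinite, again a contradiction.

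Hence some $D_k(x)$ is negative for every $x\in(0,1)\setminus\mathcal Z$. The map $t\mapsto x_1(t)+x_2(t)$ is strictly increasing, so only countably many $t$ are excluded. Equation (7) now proves Eq. (9).

Finally, each $H_{ij}$ is the expectation value of a bounded function of $\hat n(\alpha)$. It is continuous in $\alpha$ because $\hat D(\alpha)$ is strongly continuous. The violation therefore persists near $\alpha$.

## V. OTHER DETECTORS

**(a) Identical detectors.** Each photon reaches either detector with the same probability $\eta\in(0,1/2]$. Given the photon numbers $n_u$, the outputs are independent with distributions $R(\cdot|n_u)$. For a coherent state the outputs are independent and identically distributed. For a classical state, $\overline{f(c_1)f(c_2)}$ is thus an average of squares.

Conversely, fix $\alpha$ and let $w_n$ be the common distribution of $n_1$ and $n_2$. Put $F_f(n)=\int f(c)R(dc|n)$. The hypothesis states that the quadratic form $\overline{F(n_1)F(n_2)}$ is non-negative on the linear space of all $F_f$. By the Cauchy-Schwarz inequality, this form is continuous on $\ell^2(w)$.

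The $F_f$ are dense in $\ell^2(w)$. Indeed, if $v$ is orthogonal to all of them, then $v_nw_n$ is summable and $\sum_nv_nw_nR(\cdot|n)=0$. If nonzero, its positive and negative parts would be proportional to two different photon-number distributions with the same output, which is excluded.

The form is therefore non-negative on all bounded $F$. Now

$$
\overline{(1-\xi_1/\eta)^{n_1}(1-\xi_2/\eta)^{n_2}}=G_\alpha(\xi_1+\xi_2).
$$

Choosing $F(n)=\sum_iv_i(-\partial_\xi)^i(1-\xi/\eta)^n$ at $\xi=\eta/2$ gives $v^TH(\alpha,\eta)v\ge0$. Statement (★) completes the proof. Since $f$ can be approximated uniformly by functions with finitely many values, every violation is visible in a finite histogram.

**(b) On-off detectors.** For overall efficiencies $\xi_i$ and $\xi_j'$, the joint no-click probability is a positive constant times $G_\alpha(\xi_i+\xi_j')$. For a classical state with intensity distribution $\sigma$, Andréief's identity, the integral form of the Cauchy-Binet formula, gives

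$$
\det[G_\alpha(\xi_i+\xi_j')]=\frac1{(k+1)!}\int\det[e^{-\xi_iI_a}]\,\det[e^{-\xi_j'I_a}]\prod_{a=0}^kd\sigma(I_a). \tag{S12}
$$

A nontrivial real sum of $k+1$ distinct exponentials has at most $k$ real zeros. For distinct $I_a$, the determinant $\det[e^{-\xi_iI_a}]$ thus never vanishes on the connected set $\xi_0<\dots<\xi_k$. The two determinants in the integrand have the same sign, so Eq. (S12) is non-negative.

Conversely, the available settings include those with $\xi_i=\xi_i'$ anywhere in some interval $(0,\delta)$, although the experimenter need not know which they are. All principal minors of the symmetric kernel $G_\alpha(\xi+\xi')$ are then non-negative, so the kernel is positive semidefinite. Limits of finite differences show that $H(\alpha,2\xi)$ is positive semidefinite, and (★) applies.

## VI. ONE DETECTOR IS NOT SUFFICIENT

Consider one mode and one detector of efficiency $\eta<1/2$. Let its gain and its dark signal both be exponentially distributed with unit mean. Then $B(t)=1/(1+t)$ and $x(t)=\eta t/(1+t)$.

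For any state $\hat\rho$, let $\tilde\rho$ be the classical state whose $P$ function is the Husimi function of $\hat\rho$. Equation (S4) states that $G_\alpha(x)=(1-x)^{-1}\tilde G_\alpha\big(x/(1-x)\big)$. With $b=1-\eta$, we obtain

$$
B(t)\,G_\alpha(x(t))=\frac1{1+bt}\;\tilde G_\alpha\!\left(\frac{\eta}{b}\,\frac{bt}{1+bt}\right). \tag{S13}
$$

The right side describes $\tilde\rho$ and a linear detector of efficiency $\eta/b<1$, with exponential gain and dark signal of mean $b$. The two current distributions agree for every $\alpha$, and hence for every classical reference, including the DDL. Without a calibration run, such a detector can neither identify a state nor certify nonclassicality.

## VII. EXAMPLES

**Photon-added thermal state.** With $I=|\gamma|^2$, its $P$ function is proportional to $(I-I_*)e^{-I/\bar n}$, where $I_*=\bar n/(1+\bar n)$ [18]. So $H(0,x)$ is a positive multiple of the moment matrix of $(I-I_*)e^{-\lambda I}$, with $\lambda=x+1/\bar n$.

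Heine's formula [22] states that the leading minor of size $k+1$ equals that of the weight $e^{-\lambda I}$ times $(-1)^{k+1}\pi_{k+1}(I_*)$. Here $\pi_j(I)=(-1)^jj!\lambda^{-j}\mathcal L_j(\lambda I)$ are the monic orthogonal polynomials of that weight. Since $\lambda I_*=(1+x\bar n)/(1+\bar n)$, Eq. (10) follows.

For $0\le jz<1$, the terms of $\mathcal L_j(z)$ alternate and decrease in modulus, so $\mathcal L_j(z)\ge1-jz>0$. At $x=0$ the matrix of order $k$ is therefore positive definite whenever $k<\bar n$.

**A state hidden from all moments.** We use Stieltjes' function $h(I)=e^{-I^{1/4}}\sin I^{1/4}$ [23]. Because $(1-i)^4$ is real,

$$
\int_0^\infty I^nh(I)\,dI=4(4n+3)!\,\operatorname{Im}(1-i)^{-4n-4}=0,\qquad n=0,1,\dots \tag{S14}
$$

It is negative on $J=(\pi^4,b)$, with $b=(2\pi)^4$. Let $w(I)=e^{-I^{1/4}}$ outside $J$ and $w=0$ on $J$. Define

$$
P_\epsilon(\gamma)=\frac{w(|\gamma|^2)+\epsilon h(|\gamma|^2)}{\pi Z},\qquad Z=\int_0^\infty w\,dI,\qquad 0<\epsilon<\frac12\int_b^\infty e^{-I}w\,dI . \tag{S15}
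$$

The corresponding operator is diagonal in the Fock basis and has unit trace. Outside $J$ we have $w+\epsilon h\ge w/2$, and on $J$ we have $|h|\le1$ and $I<b$. Its diagonal elements therefore obey

$$
n!\,Z\,p_n=\int_0^\infty I^ne^{-I}(w+\epsilon h)\,dI\ge b^n\Big[\frac12\int_b^\infty e^{-I}w\,dI-\epsilon\Big]>0,
$$

so it is a state.

Its $P$ function is integrable and negative on an annulus. By uniqueness of the Fourier transform, the state is nonclassical. By phase symmetry and Eq. (S14), all moments $\langle\hat a^{\dagger j}\hat a^l\rangle$ equal those of the classical state with $\epsilon=0$. The same then holds for all displaced moments.

## VIII. STATISTICAL ERRORS

**Significance.** Suppose the currents are non-negative. A known offset may be added for this purpose, since it only changes $\nu_u$. Fix $k$ and $t$ before taking the data, and put $f_i(v)=v^ie^{-v}/i!$. From a block of $k+1$ independent shots, labeled by $a$, form

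$$
Y=\det[f_i(tc_{1,a})]_{i,a=0}^k\;\det[f_j(tc_{2,a})]_{j,a=0}^k . \tag{S16}
$$

Each column has norm at most one, so Hadamard's inequality gives $|Y|\le1$. Andréief's identity gives

$$
\overline Y=(k+1)!\;t^{k(k+1)}\Big(\prod_{i=0}^ki!\Big)^{-2}\Delta_k .
$$

For classical light this is non-negative. By Hoeffding's inequality [24], the mean of $N$ independent blocks then lies below $-\varepsilon$ with probability at most $e^{-N\varepsilon^2/2}$, whatever the detector parameters.

**Variance of the moments.** Take the signal $|\alpha\rangle$, unit gain, no dark noise, and a total efficiency $\eta$ shared equally by $M$ detectors. The currents are independent Poisson variables of mean $\Lambda=\eta y/M$. The estimator of Ref. [4] divides the product of $M=2m$ centered currents by $\binom{2m}{m}(\eta/M)^{2m}y^m$. Its variance per shot is

$$
V_{2m}=\binom{2m}{m}^{-2}\Big(\frac{2m}\eta\Big)^{2m}.
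$$

For $M=2$ and large $y$, Eq. (S3) gives $q_m=\kappa_m/(\zeta_1\zeta_2y)^m+O(1/y)$. To first order in the sampling error, one shot contributes $\mathcal A_m(c_1)\mathcal A_m(c_2)$ to the sample cumulant, where

$$
\sum_m\mathcal A_m(c)\frac{z^m}{m!}=\frac{e^{zc}}{\overline{e^{zc}}}.
$$

The mean product of two such generating functions is $\exp[\Lambda(e^z-1)(e^{z'}-1)]$. Hence $\overline{\mathcal A_m^2}=m!\,\Lambda^m[1+O(1/\Lambda)]$.

All $q_j$ vanish for this signal, so Eq. (4) linearizes to $\mu_m=q_m/\binom{2m}{m}$. For many shots and $y\to\infty$, the variance per shot is

$$
V_2=\binom{2m}{m}^{-2}(m!)^2\Big(\frac2\eta\Big)^{2m}=\Big(\frac{m!}{m^m}\Big)^2V_{2m}. \tag{S17}
$$

This comparison concerns the strong-reference limit. Equation (3) has a larger variance when the intensities $y_j$ are weak or closely spaced.
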